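# Deligne categories and the infinite symmetric group in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barter, Entova-Aizenbud and Heidersdorf constructed an exact faithful tensor functor from the algebraic representations of $S_\infty$ to Deligne's abelian category $\underline{\rm Rep}^{ab}(S_t)$ over $\mathbb C$. We extend their theorem to every characteristic, and to every pre-Tannakian target containing an infinite étale algebra. We deduce that Deligne's category in characteristic $p$, with parameter $t\in\mathbb Z_p$, is universal for infinite étale algebras of size $t$. This solves a problem of Harman. In characteristic zero we also determine the image of every representation.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p\ge0$. Let $\mathcal R$ be the category of subquotients of finite sums of tensor powers of the permutation representation $k^\infty$ of $S_\infty=\bigcup S_n$.

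A *tensor functor* is a $k$-linear symmetric monoidal functor. A *tensor category* is a $k$-linear rigid abelian symmetric monoidal category in which ${\rm End}(\mathbf 1)$ is a field. It is *pre-Tannakian* if objects have finite length, Hom spaces are finite-dimensional and ${\rm End}(\mathbf 1)=k$.

### Known results

For $k=\mathbb C$, the main theorem of [BEH] says that the natural tensor functor $\Gamma_t:\mathcal R\to\underline{\rm Rep}^{ab}(S_t)$ is exact and faithful. It sends simple objects to standard objects and injective objects to tilting objects. Comes and Ostrik [CO] proved the universal property of the target. Flake and Gruber [FG] generalized its highest weight structure to Knop's categories. All these results are in characteristic zero.

For $p>0$, Deligne defined a pre-Tannakian category as follows. Take an ultraproduct of the categories ${\rm Rep}(S_n)$, and keep the subquotients of sums of tensor powers of the permutation representation. Harman [Ha] proved that the result depends only on the $p$-adic limit $t$ of $n$. Nagpal [N2] classified the simple objects of $\mathcal R$ in every characteristic.

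The introduction of [BEH] asks how the two settings are related when $p>0$. Harman [Ha, §3.4] asks for a classification of the tensor functors out of Deligne's category, analogous to [CO]. To my knowledge these questions have not been answered. We answer both.

### New results

A *parameter* $t$ is a ring homomorphism $f\mapsto f(t)$ from the integer-valued polynomials to $k$. It amounts to an element of $k$ if $p=0$, and of $\mathbb Z_p$ if $p>0$ [Ha, §1.4]. Write $\mathcal D_t$ for $\underline{\rm Rep}^{ab}(S_t)$ if $p=0$, and for the Deligne–Harman category over $k$ if $p>0$. We construct both uniformly in §5.

An *étale algebra* $A$ is a commutative algebra with perfect trace pairing; in particular it is a Frobenius algebra. Let $A^{(n)}$ be the direct factor of $A^{\otimes n}$ complementary to all diagonals. Let $A^{\{n\}}$ be the image of $\sum_{\sigma\in S_n}\sigma$ on $A^{(n)}$. We call $A$ *infinite* if $A^{(n)}\neq0$ for all $n$. In a pre-Tannakian category, an infinite étale algebra has a *size*: the unique parameter $t$ with $\dim A^{\{n\}}=\binom tn$ for all $n$ (Proposition 2).

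**Theorem A.** *Let $A$ be an étale algebra in a pre-Tannakian category $\mathcal T$. There is an exact tensor functor $\Gamma_A:\mathcal R\to\mathcal T$ taking $k^\infty$, with its multiplication, comultiplication and counit, to $A$ if and only if $A$ is infinite. It is then faithful and unique up to isomorphism.*

**Theorem B.** *Let $A_t\in\mathcal D_t$ be the permutation object. For every pre-Tannakian $\mathcal T$, the rule $\Psi\mapsto\Psi(A_t)$ is an equivalence of groupoids*
$$\{\text{exact tensor functors }\mathcal D_t\to\mathcal T\}\ \simeq\ \{\text{infinite étale algebras of size }t\text{ in }\mathcal T\}.$$
*In particular, if $A$ has size $t$, then $\Gamma_A$ factors through $\Gamma_t:=\Gamma_{A_t}$.*

For a partition $\lambda$, put $\lambda[n]=(n-|\lambda|,\lambda_1,\lambda_2,\dots)$, and let $S^{\lambda[\infty]}\in\mathcal R$ be the union of the Specht modules $S^{\lambda[n]}$. Call $\lambda$ *regular* if $p=0$ or $\lambda$ is $p$-regular, and *singular* otherwise.

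**Theorem C.** *There is a lower finite highest weight category $\mathcal H_t$, whose weights are all partitions, such that $\mathcal D_t$ is its Serre quotient by the simple objects with singular labels. Let $\pi$ be the quotient functor, and let $D_\lambda$, for $\lambda$ regular, be the simple objects of $\mathcal D_t$.*

1. *The exact faithful functor $\Gamma_t$ sends $S^{\lambda[\infty]}$ to $\pi(\Delta_\lambda)$, where $\Delta_\lambda$ is the standard object. It sends summands of sums of Young permutation modules to images of tilting objects.*
2. *For regular $\lambda$, the module $S^{\lambda[\infty]}$ has a simple head $L_\lambda$, and these are the simple objects of $\mathcal R$. The object $\Gamma_t(L_\lambda)$ has simple head $D_\lambda$.*
3. *$\Gamma_t$ induces an isomorphism of Grothendieck rings.*

If $p=0$, then $\mathcal D_t=\mathcal H_t$, the Specht modules are simple, and the injectives are summands of sums of Young permutation modules. So the theorem of [BEH] is the case $k=\mathbb C$ of Theorem C(1).

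Our last result is new over $\mathbb C$. Let $p=0$ and $t=n\in\mathbb Z_{\ge0}$; for other $t\in k$ the category $\mathcal D_t$ is semisimple. The non-semisimple blocks of $\mathcal D_n$ correspond to those $\lambda$ for which $\lambda[n]$ is a partition. The weights in such a block form a chain $\lambda=\lambda^{(0)}\subset\lambda^{(1)}\subset\cdots$ [BEH, §4.4]. Let ${\rm sp}_n:\mathcal R\to{\rm Rep}(S_n)$ take invariants under the pointwise stabilizer of $[n]=\{1,\dots,n\}$.

**Theorem D.** *For every $V\in\mathcal R$ there is a projective object $Q\in\mathcal D_n$ with*
$$\Gamma_n(V)\cong Q\oplus\bigoplus_{\lambda,\,i}\Delta_{\lambda^{(i)}}^{\oplus m(\lambda,i)},\qquad m(\lambda,i)=[R^i{\rm sp}_n(V):S^{\lambda[n]}].$$
*Moreover, $\Gamma_n(V)\cong\Gamma_n(V')$ if and only if $V$ and $V'$ have the same composition factors and $R^i{\rm sp}_n(V)\cong R^i{\rm sp}_n(V')$ for all $i$.*

Previously $\Gamma_n(V)$ was known to have a standard filtration [BEH].

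### Method

When the target is the ultraproduct, an exact functor is easily obtained from the noetherianity of FI-modules. The point of Theorem A is that the target is arbitrary. This lets us show that the acyclicity of a bounded complex of permutation objects does not depend on the target, which gives Theorem B.

Resolving Specht modules by permutation modules follows [BEH]. The passage through highest weight categories follows [Ha]. Using a t-structure on a homotopy category follows [FG], and comparing tensor functors by their acyclic complexes is an idea from [Co].

## 2. Permutation modules and étale algebras

In a tensor category, $\otimes$ is exact and tensoring with a nonzero object is faithful. Exact tensor functors between tensor categories are faithful [DM, §1]. We use these facts freely.

Let $\alpha=(\alpha_1,\dots,\alpha_r)$ be a tuple of non-negative integers and $I$ a set. Let $X_\alpha(I)$ be the set of functions $I\to\{0,\dots,r\}$ taking each value $i\ge1$ exactly $\alpha_i$ times. The number $f_\alpha(n)=|X_\alpha([n])|$ is a multinomial coefficient times $\binom n{|\alpha|}$.

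A *Young set* is a finite disjoint union of functors $X_\alpha$. A product of Young sets is a Young set, as one sees by sorting pairs of functions by the sizes of the intersections of their fibres. An $S_\infty$-invariant function on $X(\mathbb N)$ assigns a scalar to each component of $X$, so it defines a function on every $X(I)$.

We recall the interpolation category $\mathcal Y_t$ of Young permutation modules [Ha, HS1]. It has an object $M(X)$ for each Young set $X$. Morphisms $M(X)\to M(Y)$ are invariant matrices $a(y,x)$, composed by
$$(ba)(z,x)=\sum_y b(z,y)\,a(y,x).\tag{2.1}$$
To interpret this sum, let $J$ be the union of the supports of $x$ and $z$. Sort the $y$ by their restriction to $J$. This gives finitely many sets $X_\gamma(\mathbb N\setminus J)$, on each of which the summand is constant. Each such set is counted with weight $f_\gamma(t-|J|)$.

The category $\mathcal Y_t$ is rigid symmetric monoidal, with $M(X)\otimes M(Y)=M(X\times Y)$. Objects are self-dual and duality is transposition. Each $M(X)$ is an étale algebra under pointwise multiplication.

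The column-finite matrices form a monoidal subcategory $\mathcal Y_\infty$, independent of $t$. It is also the full subcategory of $\mathcal R$ on the modules $k[X(\mathbb N)]$. It contains the evaluation maps $M(X)\otimes M(X)\to\mathbf 1$.

Put $M_\alpha=M(X_\alpha)$ and $P_n=M_{(1^n)}$. Finite sums of the $P_n$ are called *free*; they are closed under $\otimes$. Let $q_\alpha:P_{|\alpha|}\to M_\alpha$ be the natural projection and $q_\alpha^*$ its transpose. Both lie in $\mathcal Y_\infty$.

**Definition.** A tensor functor $F$ from $\mathcal Y_t$ to a tensor category is *admissible* if every $F(P_n)$ is nonzero and every $F(q_\alpha)$ is an epimorphism. By duality, every $F(q_\alpha^*)$ is then a monomorphism.

Admissible functors exist for every $t$. For $p=0$, use Deligne's embedding into $\underline{\rm Rep}^{ab}(S_t)$ [De]. For $p>0$, choose integers $n_j\to\infty$ converging to $t$ in $\mathbb Z_p$. Send $M(X)$ to $(k[X([n_j])])_j$ in a non-principal ultraproduct of the categories ${\rm Rep}(S_{n_j})$. This respects (2.1) because integer-valued polynomials are $p$-adically locally constant modulo $p$.

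**Lemma 1.** *Let $F,F'$ be tensor functors from $\mathcal Y_t$, or from $\mathcal Y_\infty$, to a tensor category. Suppose they send every $q_\alpha$ to an epimorphism and every $q_\alpha^*$ to a monomorphism. Then any monoidal isomorphism between their restrictions to free objects extends uniquely to a monoidal isomorphism $F\cong F'$.*

*Proof.* The object $F(M_\alpha)$ is the image of $F(q_\alpha^*q_\alpha)$, and likewise for $F'$. So there is a unique isomorphism $F(M_\alpha)\to F'(M_\alpha)$ compatible with $q_\alpha$ and $q_\alpha^*$. Naturality for $f:M_\alpha\to M_\beta$ follows from naturality for $q_\beta^*fq_\alpha$, by cancelling an epimorphism and a monomorphism. Monoidality can be checked after composing with the epimorphism $F(q_\alpha)\otimes F(q_\beta)$. ∎

**Proposition 2.** *Let $\mathcal T$ be pre-Tannakian. Every infinite étale algebra in $\mathcal T$ has a size. The rule $F\mapsto F(P_1)$ is an equivalence from the groupoid of admissible functors $\mathcal Y_t\to\mathcal T$ to the groupoid of infinite étale algebras of size $t$.*

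*Proof.* Let $F$ be admissible and $A=F(P_1)$. Then $A^{(n)}=F(P_n)$ and $A^{\{n\}}=F(M_{(n)})$, so $A$ is infinite of size $t$.

An isomorphism of étale algebras preserves the Frobenius structure. Morphisms between tensor powers of $P_1$ are spanned by partition diagrams, which are built from this structure. Hence an algebra isomorphism $F(P_1)\to F'(P_1)$ extends uniquely to free objects, and then to $\mathcal Y_t$ by Lemma 1.

It remains to construct $t$ and $F$ from an infinite étale algebra $A$. We use the following theorem of Harman and Snowden ([HS2]; see §1.3 there). There are a pro-oligomorphic group $G$, a $k$-valued measure $\nu$ for $G$, and a tensor functor $\Phi:\underline{\rm Perm}(G,\nu)\to\mathcal T$, such that $\Phi$, applied to pull-back maps, gives an anti-equivalence from finitary smooth $G$-sets to étale algebras in $\mathcal T$. Morphisms in $\underline{\rm Perm}(G,\nu)$ are invariant matrices, composed by (2.1) with the sum replaced by the $\nu$-integral.

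Write $A=\Phi(I)$. Since $A^{(n)}=\Phi(X_{(1^n)}(I))$, the set $I$ is infinite. Define an additive map $f\mapsto f(t)$ on integer-valued polynomials by $\binom tn=\nu(X_{(n)}(I))$. Pascal's identity and induction give
$$\nu(X_{(n)}(I\setminus J))=\binom{t-|J|}n$$
for finite $J\subset I$. The fibres of $X_\gamma\to X_{(|\gamma|)}$ have a constant finite size, so
$$\nu(X_\gamma(I\setminus J))=f_\gamma(t-|J|).\tag{2.2}$$
Decomposing $X_{(a)}\times X_{(b)}$ into components now shows that $f\mapsto f(t)$ is multiplicative. Thus $t$ is a parameter. By (2.2), the rule $F(M(X))=\Phi(X(I))$ respects composition. It is a tensor functor with $F(P_n)=A^{(n)}\ne0$.

Finally, the kernel of $F(q_\alpha^*)$ is an ideal in an étale algebra. Modules over an étale algebra form a rigid abelian category, so this ideal is a direct factor [DM, 1.17]. It corresponds to a $G$-subset of $X_\alpha(I)$ missed by the surjection $X_{(1^{|\alpha|})}(I)\to X_\alpha(I)$. Hence it is zero, and dually $F(q_\alpha)$ is an epimorphism. ∎

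## 3. Exactness

All FI-modules will be finitely generated. They are noetherian [CEFN]. The functor $V\mapsto V_\infty=\varinjlim V_n$ to $\mathcal R$ is exact. It kills exactly the *torsion* modules, those vanishing in large degrees. Every subrepresentation of $V_\infty$ comes from an FI-submodule of $V$. Applying this to subquotients and to graphs of morphisms identifies $\mathcal R$ with the Serre quotient by torsion modules.

For an $S_m$-module $W$, the *induced* FI-module is
$${\rm Ind}(W)_n=k[{\rm Inj}([m],[n])]\otimes_{S_m}W.$$
The module ${\rm Ind}(kS_m)$ is projective, with limit $P_m$. Passing to the limit is fully faithful on sums of these modules, which we also call free.

We use Nagpal's **shift theorem** [N1]. Let $V$ be generated in degrees $\le d$. For large $a$, the shift $(\Sigma^aV)_n=V_{n+a}$ has a finite filtration by induced modules. The natural map $V\to\Sigma^aV$ has torsion kernel, and its cokernel is generated in degrees $<d$.

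**Theorem 3.** *Let $F:\mathcal Y_t\to\mathcal T$ be an admissible functor to any tensor category. Then $F|_{\mathcal Y_\infty}$ extends to an exact faithful tensor functor $\Gamma_F:\mathcal R\to\mathcal T$.*

*Proof.* Extend $F$ from free FI-modules to a right exact functor $\Theta$ on all FI-modules. Let $\Theta_i$ be its left derived functors.

*Step 1: $\Theta_i({\rm Ind}\,W)=0$ for $i>0$.* Choose a resolution $W_\bullet\to W$ by finitely generated free $kS_m$-modules, and put $C=P_m\otimes_{S_m}W_\bullet$. We must show that $F(C)$ is exact in positive degrees.

Let $B=M_{(m)}$. Then $P_m$ is a $B$-algebra, $C$ is a complex of $B$-modules, and $q_{(m)}:P_m\to B$ is $B$-linear. Since $B$ is separable, a tensor product over $B$ is naturally a summand of the ordinary tensor product, cut out by the diagonal idempotent. Therefore it commutes with $F$, and the functor $F(P_m)\otimes_{F(B)}-$ is exact. This functor is also faithful, because admissibility gives an epimorphism $F(P_m)\otimes_{F(B)}N\to N$ for every $F(B)$-module $N$.

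Two orderings of the same $m$-element set differ by a unique permutation. So $P_m\otimes_BP_m\cong P_m\otimes_kkS_m$, equivariantly for the $S_m$-action on the second factor. Hence
$$F(P_m)\otimes_{F(B)}F(C)\cong F(P_m)\otimes_kW_\bullet.$$
The right side is exact in positive degrees, and so is $F(C)$.

*Step 2: $\Theta_i$ vanishes on torsion modules for all $i\ge0$.* Fix $m$. Let $(K_i)_n$ have as basis the tuples $(x;y_1,\dots,y_i)$, where $x:[m]\to[n]$ is injective and $y_j\in[n]\setminus{\rm im}(x)$. Sorting by the coincidences among the $y_j$ shows that $K_i$ is a free FI-module. The alternating sum of the omissions of the $y_j$ makes $K$ a complex.

For $n>m$ this is the augmented Čech complex of a nonempty set, and so is exact. Thus $K$ is a free resolution of $kS_m$ placed in degree $m$.

The complex $P_{m+1}\otimes K_\infty$ is contractible in $\mathcal Y_\infty$. A homotopy is
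$$s\otimes(x;y_1,\dots,y_i)\longmapsto s\otimes(x;c,y_1,\dots,y_i),$$
where $c$ is the first entry of the injective $(m+1)$-tuple $s$ lying outside ${\rm im}(x)$. Since $F(P_{m+1})\neq0$, the complex $F(K_\infty)$ is exact. So every $\Theta_i$ kills $kS_m$ placed in degree $m$.

Any FI-module $W$ concentrated in degree $m$ is a quotient of a sum of copies of this one, with a kernel $W'$ also concentrated in degree $m$. Therefore $\Theta_0(W)=0$ and $\Theta_{i+1}(W)\cong\Theta_i(W')$. By induction on $i$, all $\Theta_i(W)$ vanish. Every torsion module has a finite filtration by such modules.

*Step 3: $\Theta$ is exact.* We show $\Theta_i(V)=0$ for $i>0$ by induction on the degree of generation of $V$. Let $\bar V$ and $Q$ be the image and cokernel of $V\to\Sigma^aV$, for large $a$. By Step 2, $\Theta_i(V)=\Theta_i(\bar V)$. In the exact sequence
$$\Theta_{i+1}(Q)\to\Theta_i(\bar V)\to\Theta_i(\Sigma^aV),$$
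the left term vanishes by induction and the right term by Step 1.

So $\Theta$ is exact and kills torsion modules. It descends to an exact functor $\Gamma_F$ on $\mathcal R$ that agrees with $F$ on free objects.

*Step 4: the tensor structure.* We first record a general fact.

$(*)$ For right exact functors on $\mathcal R$, a natural transformation between their restrictions to free objects extends uniquely to $\mathcal R$.

Indeed, define the extension at $V$ by a free presentation $P'\to P\to V\to0$. It is compatible with any map $P''\to V$ from a free object, as one checks after composing with a surjection from a free object onto $P''\times_VP$. This gives naturality and independence of the presentation.

Applying $(*)$ in each variable extends the monoidal structure of $F$ to isomorphisms $\Gamma_F(V)\otimes\Gamma_F(V')\cong\Gamma_F(V\otimes V')$. Their coherence follows from uniqueness. By Lemma 1, $\Gamma_F\cong F$ on all of $\mathcal Y_\infty$.

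*Step 5: faithfulness.* We first show that $F$ is faithful. By rigidity it suffices to consider ${\rm Hom}(\mathbf 1,M_\alpha)$, which is spanned by the unit of $M_\alpha$. Its image is nonzero, because $F(q_\alpha^*)$ carries it to the unit of the nonzero algebra $F(P_{|\alpha|})$.

Now let $0\neq V\in\mathcal R$. By the shift theorem, $V$ embeds in a module filtered by modules ${\rm Ind}(W)_\infty$. Each of these embeds in a free object, since $W$ embeds in a free $kS_m$-module. So some nonzero subquotient $V'$ of $V$ is the image of a map $f$ between free objects. Then $\Gamma_F(V')={\rm im}\,F(f)\ne0$, and hence $\Gamma_F(V)\neq0$. ∎

**Proof of Theorem A.** If $A$ is infinite, apply Proposition 2 and Theorem 3. Uniqueness follows from $(*)$, because the morphisms between tensor powers of $k^\infty$ are generated by the multiplication, comultiplication, counit and symmetry.

Conversely, an exact $\Gamma_A$ sends the surjection $P_n\to\mathbf 1$ to an epimorphism $A^{(n)}\to\mathbf 1$. So $A$ is infinite. ∎

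## 4. The highest weight category

Write $\mu<\lambda$ if $|\mu|<|\lambda|$, or if $|\mu|=|\lambda|$ and $\mu$ is lexicographically larger. This is a total order in which every partition has finitely many predecessors. If $\mu[n]$ strictly dominates $\lambda[n]$, then $\mu<\lambda$.

**Lemma 4.** *For each $\lambda$ there is a bounded complex $\Delta_\lambda=[M_\lambda\to C^1\to C^2\to\cdots]$ in $\mathcal Y_\infty$, starting in degree $0$, with the following properties.*

1. *Each $C^j$ with $j\ge1$ is a sum of objects $M_\mu$ with $\mu<\lambda$.*
2. *As a complex in $\mathcal R$, it is a resolution of $S^{\lambda[\infty]}$.*
3. *The complex ${\rm Hom}_{\mathcal Y_t}(\Delta_\lambda,M_\mu)$ has cohomology only in degree $0$. This cohomology is zero if $\mu<\lambda$, and is $k$ if $\mu=\lambda$.*

*Proof.* We first work with $S_n$. Let $\Lambda={\rm End}_{S_n}(\bigoplus_\beta M^\beta)$ be the Schur algebra. Here $\beta$ runs over the compositions of $n$ with $n+1$ non-negative parts, and $M^\beta$ has as basis the functions $[n]\to\{0,\dots,n\}$ with fibre sizes $\beta$. Let $\xi_\beta$ be the projection onto $M^\beta$. The Borel–Schur algebra $\Lambda^+\subset\Lambda$ consists of the matrices supported on pairs $(y,x)$ with $y\le x$ pointwise.

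Each partition $\rho$ of $n$ gives a one-dimensional $\Lambda^+$-module $k_\rho$. Its reduced bar resolution is finite [SY, §4]. The degree zero term is $\Lambda^+\xi_\rho$, and the other terms are sums of modules $\Lambda^+\xi_\beta$ with $\beta$ strictly dominating $\rho$. Woodcock's theorem ([Wo], [SY, §5]) says that $\Lambda\otimes_{\Lambda^+}-$ turns this into a resolution of the Weyl module of highest weight $\rho$.

By Yoneda's lemma, the bar resolution corresponds to a complex $\Delta^\rho=[M^\rho\to\cdots]$ of permutation modules, with differentials in $\Lambda^+$. Woodcock's theorem then says that ${\rm Hom}_{S_n}(\Delta^\rho,M^\beta)$ has cohomology only in degree $0$, of dimension the Kostka number $K_{\rho\beta}$.

Taking $M^\beta=kS_n$ shows that $\Delta^\rho$ has cohomology only in degree $0$, of dimension $\dim S^\rho$. The first differential kills $S^\rho$. Indeed, it is built from integral matrices, and over $\mathbb Q$ there is no nonzero map $S^\rho\to M^\beta$ when $\beta$ strictly dominates $\rho$. So $\Delta^\rho$ resolves $S^\rho$.

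Now take $\rho=\lambda[n]$ with $n>2|\lambda|$. The part of $\Lambda^+$ on weights dominating $\rho$ has a basis and structure constants independent of $n$. The condition $y\le x$ implies column-finiteness. So the complexes $\Delta^{\lambda[n]}$ all come from one complex $\Delta_\lambda$ in $\mathcal Y_\infty$. It satisfies (1), and (2) follows by taking the direct limit.

Precomposition with a column-finite matrix does not involve $t$. Hence, for large $n$,
$${\rm Hom}_{\mathcal Y_t}(\Delta_\lambda,M_\mu)={\rm Hom}_{S_n}(\Delta^{\lambda[n]},M^{\mu[n]}).$$
Now (3) follows from the unitriangularity of the Kostka numbers. ∎

We use the following standard result on exceptional sequences ([BBD, §1.4], [Be], [BGS, §3.2]). Let a $k$-linear triangulated category $\mathcal K$ be generated by a finite or infinite sequence of objects $\Delta_\lambda$, with all total Hom spaces finite-dimensional. Let $\mathcal K_{<\lambda}$ be generated by the terms before $\Delta_\lambda$. Suppose we have maps $c_\lambda:\Delta_\lambda\to\nabla_\lambda$ with cones in $\mathcal K_{<\lambda}$, and that
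$${\rm Hom}^\bullet(\Delta_\lambda,\Delta_\lambda)=k,\qquad{\rm Hom}^\bullet(\Delta_\lambda,\mathcal K_{<\lambda})=0={\rm Hom}^\bullet(\mathcal K_{<\lambda},\nabla_\lambda).$$
Then:

- $\mathcal K$ has a bounded t-structure. The subcategories $\mathcal K^{\le0}$ and $\mathcal K^{\ge0}$ are the extension closures of the $\Delta_\lambda[i]$ and of the $\nabla_\lambda[-i]$ respectively, for $i\ge0$.
- The t-structure restricts to each $\mathcal K_{<\lambda}$, whose heart is a Serre subcategory of the heart of $\mathcal K$.
- If all $\Delta_\lambda$ and $\nabla_\lambda$ lie in the heart, then the heart is a lower finite highest weight category with these standard and costandard objects. Its simple objects are $E_\lambda={\rm im}(c_\lambda)$.

From now on $\mathcal K=K^b(\mathcal Y_t)$ is the bounded homotopy category. Put $\nabla_\lambda=\Delta_\lambda^*$, and let $c_\lambda$ be the composite $\Delta_\lambda\to M_\lambda\to\nabla_\lambda$.

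**Proposition 5.** *These data define a bounded t-structure on $\mathcal K$. Its heart $\mathcal H_t$ is a lower finite highest weight category with standard objects $\Delta_\lambda$. Every $M_\alpha$ is a tilting object of $\mathcal H_t$.*

*Proof.* By Lemma 4(1), the $\Delta_\lambda$ generate $\mathcal K$, and $\mathcal K_{<\lambda}$ is generated by the $M_\mu$ with $\mu<\lambda$. In particular $\mathcal K_{<\lambda}$ is stable under duality. Both maps composing $c_\lambda$ have cones in $\mathcal K_{<\lambda}$. The conditions on Hom follow from Lemma 4(3) and duality.

The same lemma gives
$${\rm Hom}(\Delta_\lambda,M_\alpha[i])=0={\rm Hom}(M_\alpha,\nabla_\lambda[i])\qquad(i\ne0).$$
The cases $i<0$ show that $M_\alpha$ lies in the heart. So $\Delta_\lambda$ is a complex of objects of the heart in non-negative degrees, and lies in $\mathcal K^{\ge0}$. It therefore lies in the heart, and dually so does $\nabla_\lambda$. The case $i=1$ shows that $M_\alpha$ is tilting. ∎

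A complex $C\in\mathcal K$ has its terms in $\mathcal H_t$. The long exact sequences of its stupid truncations therefore give a natural isomorphism
$$H^0_{\mathcal H_t}(C)\cong\ker(C^0\to C^1)/{\rm im}(C^{-1}\to C^0).\tag{4.1}$$
The left side is cohomology for the t-structure, and the right side is computed in $\mathcal H_t$.

**Proposition 6.** *For every admissible $F:\mathcal Y_t\to\mathcal T$, the induced functor $F:\mathcal K\to D^b(\mathcal T)$ is t-exact. Moreover $F(E_\lambda)\ne0$ if and only if $\lambda$ is regular.*

*Proof.* Put $S=S^{\lambda[\infty]}$. By Theorem 3 and Lemma 4(2), $F(\Delta_\lambda)\cong\Gamma_F(S)$. Dually, $F(\nabla_\lambda)\cong\Gamma_F(S)^*$. Both are concentrated in degree $0$, so $F$ is t-exact.

It follows that $F(E_\lambda)$ is the image of $F(c_\lambda):\Gamma_F(S)\to\Gamma_F(S)^*$. This map is adjoint to $\Gamma_F(b)$, where $b:S\otimes S\to k$ is the restriction of the standard bilinear form on $M_\lambda$. Since $\Gamma_F$ is faithful, $F(E_\lambda)\ne0$ exactly when $b\neq0$.

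By James's theorem [Ja, §§4, 11], the form on $S^{\lambda[n]}$ is nonzero exactly when $\lambda[n]$ is regular. For $n>2|\lambda|$, this holds exactly when $\lambda$ is regular. ∎

## 5. The universal property

Let $\mathcal S\subset\mathcal H_t$ be the Serre subcategory generated by the $E_\lambda$ with $\lambda$ singular. We now *define* $\mathcal D_t=\mathcal H_t/\mathcal S$, with quotient functor $\pi$, and put $D_\lambda=\pi(E_\lambda)$ for regular $\lambda$. At the end of this section we identify $\mathcal D_t$ with the categories named in the introduction.

### The tensor structure

Let $\mathcal N\subset\mathcal K$ consist of the objects whose t-structure cohomology lies in $\mathcal S$. By Proposition 6, $\mathcal N$ is the kernel of $\mathcal K\to D^b(\mathcal T)$ for *every* admissible $F$. Since an admissible functor exists, $\mathcal N$ is a thick tensor ideal. So the Verdier quotient $\mathcal K/\mathcal N$ is rigid symmetric monoidal.

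The t-structure descends to $\mathcal K/\mathcal N$, with heart $\mathcal D_t$. To see this, represent a morphism by a roof $X\leftarrow Z\to Y$ whose left arrow is an isomorphism on cohomology modulo $\mathcal S$. If $X\in\mathcal K^{\le0}$, we may replace $Z$ by $\tau^{\le0}Z$. The morphism therefore vanishes if $Y\in\mathcal K^{\ge1}$, which gives the t-structure. If $X,Y\in\mathcal H_t$, both arrows factor through $H^0(Z)$. So the natural functor from $\mathcal H_t/\mathcal S$ to the new heart is full. It is essentially surjective by truncation, and faithful because $\pi H^0$ is a left inverse.

Each admissible $F$ induces a t-exact tensor functor $\mathcal K/\mathcal N\to D^b(\mathcal T)$ that kills no nonzero object. Hence an object of $\mathcal K/\mathcal N$ lies in $\mathcal D_t$ if and only if its image lies in $\mathcal T$. It follows that $\mathcal D_t$ is closed under tensor products and duals. It has finite length, and its simple objects, including $\mathbf 1=D_\varnothing$, have endomorphism ring $k$. So $\mathcal D_t$ is pre-Tannakian.

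Restricting to hearts, we obtain an exact faithful tensor functor
$$\bar F:\mathcal D_t\to\mathcal T,\qquad C\mapsto H^0(F(C)).$$
Let $\iota:\mathcal Y_t\to\mathcal D_t$ be the natural tensor functor. Then $\bar F\iota\cong F$, so $\iota$ is itself admissible. Put $A_t=\iota(P_1)$ and $\Gamma_t=\Gamma_\iota$.

**Proof of Theorem B.** By Proposition 2, it suffices to show that $\Psi\mapsto\Psi\iota$ is an equivalence from exact tensor functors $\mathcal D_t\to\mathcal T$ to admissible functors $\mathcal Y_t\to\mathcal T$. The functor $\Psi\iota$ is admissible because $\Psi$ is exact and faithful.

The construction $F\mapsto\bar F$ is a functor in the other direction, and $\bar F\iota\cong F$ naturally in $F$. For the other composite, exactness of $\Psi$ gives a monoidal isomorphism
$$\overline{\Psi\iota}\cong\Psi\circ\bar\iota,$$
natural in $\Psi$. By (4.1), $\bar\iota\circ\pi\cong\pi$ as functors on $\mathcal H_t$. So the tensor functor $\bar\iota:\mathcal D_t\to\mathcal D_t$ is an equivalence. Both composites are thus equivalences of groupoids, and the claim follows.

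The factorization of $\Gamma_A$ follows from the uniqueness in Theorem A. ∎

### Comparison with the existing categories

If $p=0$, the Karoubi envelope of $\mathcal Y_t$ is Deligne's $\underline{\rm Rep}(S_t)$. The maps $q_\alpha$ split, so admissible functors are the same as faithful tensor functors. We have just shown that $\mathcal D_t$ is the abelian envelope, which is $\underline{\rm Rep}^{ab}(S_t)$ by [CO].

Let $p>0$. The following argument is a variant of Harman's proof of periodicity. Let $\mathcal D_t^{\le r}$ consist of the subquotients of sums of the $\iota(M_\lambda)$ with $|\lambda|\le r$. Define ${\rm Rep}(S_n)^{\le r}$ likewise, using the $M^{\lambda[n]}$.

**Proposition 7.** *Fix $r$. If $n$ is large and $p$-adically close to $t$, then evaluating complexes on $[n]$ and taking $H^0$ gives an equivalence $\mathcal D_t^{\le r}\simeq{\rm Rep}(S_n)^{\le r}$.*

*Proof.* Let $\mathcal K(n)$ be the bounded homotopy category of sums of Young permutation modules of $S_n$. Order the partitions of $n$ by decreasing lexicographic order. The proof of Proposition 5, with the complexes $\Delta^\rho$, gives a t-structure on $\mathcal K(n)$. Call its heart $\mathcal H(n)$.

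The complexes $\Delta^\rho$ and their duals have ordinary cohomology only in degree $0$. So $\mathcal K(n)\to D^b({\rm Rep}(S_n))$ is t-exact. On the heart this functor is ${\rm Hom}(kS_n,-)$. Thus $kS_n$ is projective in $\mathcal H(n)$, and $\mathcal H(n)\to{\rm Rep}(S_n)$ is a Serre quotient functor. As in Proposition 6, it kills exactly the simple objects with singular labels.

For $n$ large and close to $t$, the full subcategories on the $M_\lambda$ and on the $M^{\lambda[n]}$, with $|\lambda|\le r$, are isomorphic. This is because only finitely many structure constants are involved. The isomorphism matches $\Delta_\lambda$ with $\Delta^{\lambda[n]}$, so it identifies the corresponding Serre subcategories of $\mathcal H_t$ and $\mathcal H(n)$. By (4.1), these consist of the subquotients of sums of the permutation objects in question. Their quotients by the singular simple objects are $\mathcal D_t^{\le r}$ and ${\rm Rep}(S_n)^{\le r}$. ∎

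Thus $\mathcal D_t=\bigcup_r\mathcal D_t^{\le r}$ is the $p$-adic limit of [Ha]. If $F$ is the ultraproduct functor of §2, then $\bar F$ is given factor by factor by these equivalences. Each $\mathcal D_t^{\le r}$ is the module category of a finite-dimensional algebra. So, after extending scalars to the ultrapower of $k$, the tensor functor $\bar F$ is an equivalence onto Deligne's category.

### Two consequences for $p>0$

Faithful tensor functors from Deligne's Karoubian category $\underline{\rm Rep}_k(S_\delta)$, for $\delta\in k$, are given by infinite étale algebras of dimension $\delta$ [De, §8]. By Theorem B, each such functor to a pre-Tannakian category factors through $\mathcal D_t$ for exactly one $t\in\mathbb Z_p$ reducing to $\delta$.

The Delannoy category [HSS] is semisimple over every field, and it contains an infinite étale algebra $A$ with $\dim A^{\{n\}}=(-1)^n$. By Vandermonde's identity, $A^{\oplus a}\oplus\mathbf 1^{\oplus b}$ has size $b-a$ for $a\ge1$. So for every $t\in\mathbb Z$, the modular category $\mathcal D_t$ has an exact tensor functor to a semisimple pre-Tannakian category.

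## 6. Proof of Theorem C

By Lemma 4(2) and (4.1), $\Gamma_t(S^{\lambda[\infty]})\cong\pi(\Delta_\lambda)$. On $\mathcal Y_\infty$, the functor $\Gamma_t$ is the composite $\mathcal Y_\infty\to\mathcal H_t\to\mathcal D_t$. With Proposition 5 this proves (1). Since $\Gamma_t$ is exact and faithful, every object of $\mathcal R$ has finite length.

Write $S=S^{\lambda[\infty]}$. James's submodule theorem [Ja, 4.8] passes to the direct limit: a submodule of $M_\lambda$ either contains $S$ or is orthogonal to $S$. So for regular $\lambda$, the module $L_\lambda=S/(S\cap S^\perp)$ is the unique simple quotient of $S$.

We check that every simple object $L$ has this form; compare [N2]. By the shift theorem, $L$ embeds in ${\rm Ind}(W)_\infty$ for some simple $S_m$-module $W$. Write $W=S^\lambda/N$, where $\lambda$ is a regular partition of $m$ and $N$ is the radical of the form on $S^\lambda$. Let
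$$U\subset{\rm Ind}(S^\lambda)_\infty\subset M_\lambda$$
be the preimage of $L$, and put $U_0={\rm Ind}(N)_\infty$.

Take $u\in U\setminus U_0$. For some $m$-element set $J$, the component of $u$ with support $J$ pairs nontrivially with the polytabloid $e_\tau$ of a $\lambda$-tableau $\tau$ on $J$. Add a top row to $\tau$ whose first $\lambda_1$ entries avoid the supports of all terms of $u$. The resulting polytabloid $e\in S$ equals $e_\tau$ plus terms whose supports contain one of those entries. Hence $\langle u,e\rangle\ne0$, and so $S\subset U$. Also $e\notin U_0$, since its component $e_\tau$ is not in the radical. Therefore $S$ surjects onto $U/U_0=L$, and $L\cong L_\lambda$.

Let $\lambda$ be regular. Every proper subobject of $\pi(\Delta_\lambda)$ comes from a proper subobject of $\Delta_\lambda$, and so lies in $\pi({\rm rad}\,\Delta_\lambda)$. Thus $\pi(\Delta_\lambda)$ has simple head $D_\lambda$, and its other composition factors are $D_\mu$ with $\mu<\lambda$. The same holds for its nonzero quotient $\Gamma_t(L_\lambda)$. In particular the $L_\lambda$ are pairwise non-isomorphic. This proves (2).

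The homomorphism of Grothendieck rings is unitriangular in the bases $[L_\lambda]$ and $[D_\lambda]$, which proves (3). ∎

## 7. Proof of Theorem D

Let $p=0$ and $t=n\in\mathbb Z_{\ge0}$. Our objects $\Delta_\lambda=\Gamma_n(L_\lambda)$ are the standard objects of [BEH]. We use the following facts from [CO, En, SS], collected in [BEH, §§3–4].

- Every $V\in\mathcal R$ has a finite injective resolution, and the injectives are the summands of free objects.
- $\mathcal D_n$ has enough projectives and injectives, and the two classes coincide.
- Let $T_\mu$ be the indecomposable objects of $\underline{\rm Rep}(S_n)\subset\mathcal D_n$. Evaluation on $[n]$ gives a functor ${\rm ev}:\underline{\rm Rep}(S_n)\to{\rm Rep}(S_n)$. It sends $T_\mu$ to $S^{\mu[n]}$ when $\mu[n]$ is a partition. It kills the remaining $T_\mu$, and these are the indecomposable projectives of $\mathcal D_n$.
- In a non-semisimple block, $T_{\lambda^{(0)}}=\Delta_{\lambda^{(0)}}$, and there are non-split exact sequences
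$$0\to\Delta_{\lambda^{(i+1)}}\to T_{\lambda^{(i+1)}}\to\Delta_{\lambda^{(i)}}\to0.\tag{7.1}$$

Let $C$ be a finite injective resolution of $V$. We may regard it as a complex of projective FI-modules, and also as a complex in $\underline{\rm Rep}(S_n)$. Then $C_n={\rm sp}_n(C)={\rm ev}(C)$ has cohomology $H^i=R^i{\rm sp}_n(V)$.

Choose $S_n$-equivariant lifts of the $H^i$ to cocycles. By adjunction they give a chain map
$$f:\bigoplus_i{\rm Ind}(H^i)[-i]\longrightarrow C$$
such that ${\rm ev}(f)$ is a quasi-isomorphism.

In $\underline{\rm Rep}(S_n)$, replace the cone of $f$ by a homotopy equivalent minimal complex $Z$. Minimality means that no component of the differential between indecomposable summands is an isomorphism. The functor ${\rm ev}$ kills every such component. Indeed, distinct $T_\mu$ go to distinct simple modules or to zero, and a non-invertible endomorphism of $T_\mu$ is nilpotent. So ${\rm ev}(Z)$ is acyclic with zero differential, and hence is zero. Therefore $Z$ consists of projectives.

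The quotient of $D^b(\mathcal D_n)$ by bounded complexes of projectives is the stable category of $\mathcal D_n$ [KV]. In this category we now have
$$\Gamma_n(V)\cong\bigoplus_i{\rm Ind}(H^i)[-i].$$
Since ${\rm ev}({\rm Ind}\,S^{\lambda[n]})=S^{\lambda[n]}$, the object ${\rm Ind}\,S^{\lambda[n]}$ is the sum of $T_\lambda$ and a projective. By (7.1), $T_\lambda[-i]$ is stably isomorphic to $\Delta_{\lambda^{(i)}}$. So $\Gamma_n(V)$ is stably isomorphic to $\bigoplus\Delta_{\lambda^{(i)}}^{\oplus m(\lambda,i)}$. These standard objects are indecomposable, and by (7.1) they are not projective. The Krull–Schmidt theorem gives the stated decomposition.

The classes $[T_\mu]$ are linearly independent in the Grothendieck group, so $Q$ is determined by its class. Hence the isomorphism class of $\Gamma_n(V)$ determines, and is determined by, the class $[\Gamma_n(V)]$ and the numbers $m(\lambda,i)$. The last assertion follows from Theorem C(3). ∎
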